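\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Commutative quotients of finite $W$-algebras]
{Commutative quotients of orthogonal and symplectic finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest commutative quotient of any finite $W$-algebra of
$\mathfrak{so}_N$ or $\mathfrak{sp}_N$ is a polynomial algebra modulo explicit
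square-free quadratic monomials. In particular it is reduced, which answers a
question of Premet for all classical Lie algebras.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s0}

All vector spaces and algebras below are complex. Choose $\epsilon=\pm1$ and a
finite dimensional space $V\neq0$ with a nondegenerate bilinear form satisfying
$\langle v,u\rangle=\epsilon\langle u,v\rangle$. Let $\g$ be the Lie algebra of
this form and $G$ the corresponding connected group. Thus $\g=\mathfrak{sp}(V)$
for $\epsilon=-1$, and $\g=\mathfrak{so}(V)$ for $\epsilon=1$, in which case we
assume $\dim V\geq3$. A nilpotent element $e\in\g$, included in an
$\mathfrak{sl}_2$-triple $(e,h,f)$, gives rise to
\begin{itemize}
\item the {\em Slodowy slice} $S=e+\g^f$, whose coordinate ring $\C[S]$ is a
positively graded Poisson algebra;
\item the {\em finite $W$-algebra} $U(\g,e)$, a filtered quantization of
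$\C[S]$, see \cite{Pr1,GG}.
\end{itemize}
We write $U(\g,e)^{\ab}$ for the quotient of $U(\g,e)$ by the ideal generated by
all commutators, and $\C[S]^{\ab}$ for the quotient of $\C[S]$ by the ideal
generated by all Poisson brackets.

The points of $\Spec U(\g,e)^{\ab}$ are the one-dimensional $U(\g,e)$-modules.
They give completely prime primitive ideals of $U(\g)$ and modular
representations of minimal dimension. The scheme structure records how these
modules deform and extend themselves. Their existence for classical Lie algebras
was proved in \cite{Lo1}, see also \cite{Pr2}. In \cite{Pr2} Premet expressed
the Krull dimension of $U(\g,e)^{\ab}$ through the sheets containing $e$, showed
that in type $A$ this algebra is polynomial, and asked whether it is always free
of nonzero nilpotent elements.

For our $\g$, Premet and Topley \cite{PT} proved that $U(\g,e)^{\ab}$ is
polynomial exactly when $e$ lies in a single sheet. Topley \cite{To} found the
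number and the dimensions of the irreducible components of its spectrum for
every $e$. For distinguished $e$ he also computed $\C[S]^{\ab}$, using a Yangian
type presentation of $\C[S]$. This is the closest earlier work, and the
relations below extend his to arbitrary $e$. Modular versions of these quotients
are studied in \cite{GTW}. To our knowledge, Premet's question was open in types
$B$, $C$ and $D$ outside the two classes of elements just mentioned. In this
paper we determine both algebras for all $e$.

Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n>0)$ be the Jordan type of $e$. Put
$\lambda_{n+1}=0$ and $d_j=\lambda_j-\lambda_{j+1}$. Call a part $\lambda_j$
{\em single} if $(-1)^{\lambda_j}=-\epsilon$, and {\em paired} otherwise. Paired
parts have even multiplicities. Following \cite{PT}, let $\Delta$ be the set of
all $i$, $1\leq i<n$, such that
\begin{displaymath}
\lambda_i\text{ and }\lambda_{i+1}\text{ are single},\qquad d_{i+1}>0,\qquad
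d_{i-1}>0\text{ if }i>1.
\end{displaymath}
Introduce variables
\begin{displaymath}
y_{j,m}\quad(1\leq j\leq n,\ 1\leq m\leq \lfloor d_j/2\rfloor),
\qquad z_i\quad(i\in\Delta),
\end{displaymath}
of degrees $\deg y_{j,m}=4m$ and $\deg z_i=d_i+2$. If $d_j$ is positive and
even, set $c_j:=y_{j,d_j/2}$. Let $\Gamma$ be the graph whose vertices are all
these variables and whose edges are
\begin{displaymath}
\{z_i,z_{i+1}\},\qquad\{z_i,c_{i-1}\},\qquad\{z_i,c_{i+1}\},
\end{displaymath}
whenever both ends are defined. Finally, set
\begin{displaymath}
A=A_\lambda:=\C[y_{j,m},z_i]\big/\big(uv:\{u,v\}\text{ is an edge of }\Gamma\big).
\end{displaymath}

\begin{theorem}\label{thm1}
For every nilpotent $e\in\g$ of Jordan type $\lambda$ there are
\begin{enumerate}[(i)]
\item\label{thm1.1} an isomorphism of graded algebras
$\C[S]^{\ab}\cong A_\lambda$;
\item\label{thm1.2} an isomorphism of filtered algebras
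$U(\g,e)^{\ab}\cong A_\lambda$.
\end{enumerate}
In particular, both algebras are reduced.
\end{theorem}

For example, $\g=\mathfrak{sp}_{8}$ and $\lambda=(4,2,2)$ give
$\C[c_1,c_3,z_2]/(z_2c_1,z_2c_3)$, the union of a plane and a line. Together
with Premet's result in type $A$, the theorem answers his question for all
classical Lie algebras. We do not settle the exceptional types. There
$\C[S]^{\ab}$ need not be reduced, since some rigid elements satisfy
$\g^e\neq[\g^e,\g^e]$, see \cite{PT}.

The strategy is borrowed from Mazorchuk and Stroppel's description \cite{MS} of
the blocks of cuspidal $\mathfrak{sp}_{2n}$-modules. They take an explicit
family of modules and replace its scalar parameters by commuting nilpotent
operators. They then show that nothing else occurs, by passing to subalgebras of
small rank where a direct computation leaves no choice. We apply this to points
of the Slodowy slice, with subalgebras attached to at most three Jordan blocks
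of $e$. The new feature is that the computation produces obstructions, which
force certain products of the operators to vanish.

Section~\ref{s1} realizes $S$ by polynomial matrices. Section~\ref{s2}
constructs an explicit morphism $\mathrm{F}$ from $\Spec A$ to
$\Spec\C[S]^{\ab}$. Section~\ref{s3} shows that $\mathrm{F}$ is an isomorphism
and quantizes this statement. Section~\ref{s4} gives applications to
self-extensions and to sheets, and recovers results of \cite{PT} and \cite{IH}.

\section{Slodowy slices and polynomial matrices}\label{s1}

Let $\g=\bigoplus_i\g(i)$ be the eigenspace decomposition for $\ad h$. In the
{\em Kazhdan grading}, linear coordinates on $\g(i)$ have degree $2-i$. If $N$
is the unipotent group with Lie algebra $\g(\leq-1)$, then the action map
\begin{equation}\label{eqGG}
N\times S\to e+\g(\leq1)
\end{equation}
is an isomorphism, see \cite[Lemma~2.1]{GG}. Put $K:=\Spec\C[S]^{\ab}$, a closed
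subscheme of $S$. Throughout, $R$ denotes a commutative algebra.

\begin{lemma}\label{lem2}
A point $x\in S(R)$ belongs to $K(R)$ if and only if the cokernel of $\ad x$ on
$\g\otimes R$ is free of rank $\dim\g^e$.
\end{lemma}

\begin{proof}
Identify $\g$ with $\g^*$ by an invariant form and put
$\omega_x(u,v)=(x,[u,v])$. By \cite[Section~3]{GG}, the form $\omega_x$ is
nondegenerate on the conormal space $[\g,f]\otimes R$ of $S$, and the Poisson
tensor at $x$ is the restriction of $\omega_x$ to the orthogonal complement
$U_x$ of this space. The module $U_x$ is free of rank $\dim\g^e$, and the
cokernel of $\ad x$ is that of $\omega_x:U_x\to U_x^*$. It is free of rank
$\dim\g^e$ precisely when this map vanishes.
\end{proof}

The linear part at $e$ of the Poisson bracket on $S$ is the Lie bracket of
$\g^e$. So the cotangent space of $K$ at $e$ is $\g^e/[\g^e,\g^e]$. Its
dimension is known:

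\begin{theorem}[\cite{PT}]\label{thm3}
We have $\dim\g^e/[\g^e,\g^e]=|\Delta|+\sum_{j=1}^n\lfloor d_j/2\rfloor$.
\end{theorem}

We now give a model of $S$ suited to computations over $R$. Polynomial matrices
are a known device for describing such slices; see \cite{MV} for type $A$ and
\cite{To} for the link with twisted Yangians. We include the proofs we need.

For a matrix $C$ over $R[t]$ set $C^*(t):=C(-t)^{T}$, and put
\begin{displaymath}
\mathcal{H}(R):=\{X\in\Mat_n(R[t]):X^*=-\epsilon X\}.
\end{displaymath}
Let $\mathcal{H}^<(R)$ consist of those $X\in\mathcal{H}(R)$ with
$\deg_tX_{ij}<\min(\lambda_i,\lambda_j)$ for all $i,j$. Group the indices of
paired parts into consecutive pairs with equal parts. Let $J$ be the block
diagonal matrix with a block $(1)$ for each single part and a block
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for each pair. Set
\begin{displaymath}
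D:=\diag(t^{\lambda_1},\dots,t^{\lambda_n}),\qquad M_0:=JD=DJ,\qquad
\mathbf{M}(R):=M_0+\mathcal{H}^<(R).
\end{displaymath}
Then $\mathbf{M}$ is an affine space and $\mathbf{M}(R)\subset\mathcal{H}(R)$.
We grade $\C[\mathbf{M}]$ by giving the coefficient of $t^k$ in $M_{ij}$ the
positive degree $\lambda_i+\lambda_j-2k$. Let $\Sigma$ be the group of matrices
$s=\diag(s_1,\dots,s_n)$ with $s_j=\pm1$ constant on each pair. It acts on
$\mathbf{M}$ by $M\mapsto sMs$.

For $M\in\mathbf{M}(R)$, the entries of $D^{-1}M-J$ lie in $t^{-1}R[t^{-1}]$.
Hence $M$ is invertible over $R((t^{-1}))$. Define
\begin{displaymath}
V_M:=R[t]^n/MR[t]^n,\qquad
\langle u,v\rangle_M:=\text{the coefficient of }t^{-1}\text{ in }u^*M^{-1}v.
\end{displaymath}
Since $M^*=-\epsilon M$, this is a well-defined $\epsilon$-symmetric form on
$V_M$, and multiplication by $t$ is skew-adjoint.

Let $v_1,\dots,v_n$ be the standard basis of $R[t]^n$. The vectors $t^kv_j$,
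$0\leq k<\lambda_j$, form an $R$-basis of $V_M$. They span, because the $j$-th
column of $MJ^{-1}$ equals $t^{\lambda_j}v_j$ plus a combination of them. They
are independent: if $Mu$ is such a combination, then $D^{-1}Mu$ involves only
negative powers of $t$, which forces $u=0$.

Up to isometry, a nilpotent element is determined by its Jordan type. So we may
assume that $V=V_{M_0}$, that $e$ is multiplication by $t$, and that $h$ acts on
$t^kv_j$ by $2k+1-\lambda_j$. Then $\Sigma$ acts on $V$ by isometries which
centralize $(e,h,f)$. Therefore it acts on $S$, $K$ and $U(\g,e)$. Finally, put
\begin{displaymath}
\Phi_M(C):=MC+C^*M,\qquad Q(M):=\mathcal{H}(R)/\Phi_M(\Mat_n(R[t])).
\end{displaymath}

\begin{proposition}\label{prop4}
There is a morphism $\psi:\mathbf{M}\to S$, compatible with the gradings and
with $\Sigma$, with the following properties for all $M\in\mathbf{M}(R)$.
\begin{enumerate}[(i)]
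\item\label{prop4.1} Some isometry $V_M\to V\otimes R$ takes $t$ to $\psi(M)$.
\item\label{prop4.2} The cokernel of $\ad\psi(M)$ on $\g\otimes R$ is isomorphic
to $Q(M)$.
\item\label{prop4.3} The morphism $\psi$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R=\C[\mathbf{M}]$ and the universal $M$. With $\deg t=2$ and
$\deg v_j=1-\lambda_j$, the module $V_M$ is graded and its form has degree zero.
Our basis identifies $V_M$ with $V\otimes R$. Write
$\langle u,v\rangle_M=\langle u,(1+\nu)v\rangle$. The operator $\nu$ is
self-adjoint of degree zero, with coefficients of positive degree. So it lowers
the eigenvalues of $h$ and is nilpotent. The binomial series gives a
self-adjoint $\gamma=(1+\nu)^{1/2}$, which is an isometry $V_M\to V\otimes R$.
The element $\gamma t\gamma^{-1}\in\g\otimes R$ has degree two and specializes
to $e$ at $M_0$. Hence it lies in $e+\g(\leq1)\otimes R$. Let $\psi(M)$ be its
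$S$-component under \eqref{eqGG}. Each step respects the gradings and $\Sigma$,
and \eqref{prop4.1} holds.

The form identifies $\g\otimes R$ with the $(-\epsilon)$-eigenspace of the flip
on $V_M\otimes_RV_M$, and $\ad\psi(M)$ with $t\otimes1+1\otimes t$. The map
$u\otimes v\mapsto uv^*$ identifies the cokernel of the latter operator on
$V_M\otimes_RV_M$ with
\begin{equation}\label{eqT}
\Mat_n(R[t])\big/\big(M\Mat_n(R[t])+\Mat_n(R[t])M\big),
\end{equation}
and turns the flip into $*$. Taking $(-\epsilon)$-eigenspaces gives
\eqref{prop4.2}.

For $M=M_0$, the denominator in \eqref{eqT} consists of the matrices whose
$(i,j)$-entry is divisible by $t^{\min(\lambda_i,\lambda_j)}$ for all $i,j$.
Thus
\begin{equation}\label{eqQ0}
\mathcal{H}^<(\C)\cong Q(M_0),
\end{equation}
and $\dim\mathbf{M}=\dim S$. Suppose that the differential of $\psi$ at $M_0$
kills $X\in\mathcal{H}^<(\C)$. Over $\C[\tau]/(\tau^2)$, the module
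$V_{M_0+\tau X}$ is then a split self-extension of the $\C[t]$-module $V$. Now
$\operatorname{Ext}^1_{\C[t]}(V,V)$ is the space \eqref{eqT} for $M=M_0$, and
the class of our extension is $\pm X$. Hence $X=0$. A graded homomorphism of
positively graded polynomial algebras which is bijective on cotangent spaces is
bijective. This proves \eqref{prop4.3}.
\end{proof}

From now on we identify $S$ with $\mathbf{M}$ and regard $K$ as a subscheme of
$\mathbf{M}$. The next lemma lets us test points of $K$ on a few Jordan blocks.

\begin{lemma}\label{lem5}
Let $R$ be finite dimensional and local, and let $M\in K(R)$ reduce to $M_0$.
Assume that $M$ is block diagonal, with each block covering a union of blocks of
$J$. Let $M'$ be one of these blocks, and form $\mathcal{H}^<(R)$ for the
corresponding parts of $\lambda$.
\begin{enumerate}[(i)]
\item\label{lem5.1} If $\Phi_{M'}(C)\in\mathcal{H}^<(R)$, then
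$\Phi_{M'}(C)=0$.
\item\label{lem5.2} If $(p)$ is another block, of size one, then
$V_{M'}/pV_{M'}$ is free over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $Q(M)$ is free by Lemma~\ref{lem2} and Proposition~\ref{prop4}. Block
decomposition of matrices shows that $Q(M')$ and $V_{M'}/pV_{M'}$ are direct
summands of it, so they are free. By \eqref{eqQ0}, the map of free modules
$\mathcal{H}^<(R)\to Q(M')$ is bijective modulo the maximal ideal of $R$. Hence
it is bijective.
\end{proof}

\section{The morphism $\mathrm{F}$}\label{s2}

This section plays the role of \cite[Section~3]{MS}. We write down a family of
matrices whose parameters may be any commuting operators satisfying the
relations of $A$. Set
\begin{displaymath}
r_j:=t^{d_j}+\sum_{m=1}^{\lfloor d_j/2\rfloor}y_{j,m}t^{d_j-2m}\in A[t],
\qquad z_j:=0\ \text{ for }j\notin\Delta.
\end{displaymath}
The relations of $A$ say that, for $i\in\Delta$, we have $z_iz_{i+1}=0$,
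$z_ir_{i+1}(0)=0$ and, if $i>1$, $z_ir_{i-1}(0)=0$. Starting from
$p_{n+1}=q_{n+1}=1$, define elements of $A[t,t^{-1}]$ for $j=n,\dots,1$ by
\begin{equation}\label{eqp}
p_j:=r_jq_{j+1},\qquad q_j:=p_j+z_j^2t^{-2}p_{j+1}.
\end{equation}
With $E_{ij}$ denoting matrix units, put
\begin{equation}\label{eqF}
M^{\mathrm{F}}:=J\diag(p_1,\dots,p_n)+
\sum_{i\in\Delta}z_it^{-1}p_{i+1}(E_{i,i+1}-E_{i+1,i}).
\end{equation}
Let $\Sigma$ act on $A$ by fixing all $y_{j,m}$ and multiplying $z_i$ by the
character $\sigma_i(s):=s_is_{i+1}$. The characters $\sigma_i$, $i\in\Delta$,
are independent over $\mathbb{Z}/2$.

\begin{proposition}\label{prop6}
\begin{enumerate}[(i)]
\item\label{prop6.1} The matrix $M^{\mathrm{F}}$ belongs to $\mathbf{M}(A)$.
\item\label{prop6.2} It defines a morphism $\mathrm{F}:\Spec A\to K$, compatible
with the gradings and with $\Sigma$.
\item\label{prop6.3} The morphism $\mathrm{F}$ is bijective on tangent spaces at
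the origin, and is a closed embedding.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction, $p_j$ has leading term $t^{\lambda_j}$ and involves only powers of
$t$ of the same parity as $\lambda_j$. Also $p_j=p_{j+1}$ on each pair. So
\eqref{prop6.1} only requires the absence of negative powers of $t$. As $A$ is
reduced, both this and the factorization through $K$ can be checked at closed
points.

Fix a closed point of $\Spec A$. Let $I\subset\Delta$ be any set such that
\begin{equation}\label{eqI}
\begin{array}{l}
z_i=0\text{ for }i\notin I;\qquad I\text{ has no two consecutive elements};\\
r_j(0)=0\text{ whenever }\nu_j:=|I\cap\{j-1,j+1\}|\text{ is positive}.
\end{array}
\end{equation}
For instance, $I=\{i:z_i\neq0\}$ is such a set. For $1\leq j\leq n$ put
\begin{equation}\label{eqg}
g_j:=\begin{cases}t^2r_j+z_j^2,&j\in I,\\ t^{-\nu_j}r_j,&j\notin I,\end{cases}
\qquad\qquad\varphi_j:=g_jg_{j+1}\cdots g_n.
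\end{equation}
Each $g_j$ is a polynomial. Indeed, if $\nu_j=2$, then $\lambda_j$ and
$\lambda_{j+1}$ are single, so $r_j$ is even and hence divisible by $t^2$.
Descending induction in \eqref{eqp} gives
\begin{displaymath}
q_j=t^{-1}\varphi_j\ \ (j\in I),\qquad q_j=t\varphi_j\ \ (j-1\in I),\qquad
q_j=\varphi_j\ \ \text{otherwise}.
\end{displaymath}
Therefore at our point $M^{\mathrm{F}}$ is block diagonal, with blocks
\begin{equation}\label{eqblocks}
(\varphi_j),\qquad\varphi_j\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\varphi_{i+1}\begin{pmatrix}tr_i&z_i\\-z_i&t\end{pmatrix}\quad(i\in I).
\end{equation}
This proves \eqref{prop6.1}.

Now take $I=\{i:z_i\neq0\}$ and let $x\in S$ be the corresponding element. The
last block in \eqref{eqblocks} has invariant factors $\varphi_{i+1}$ and
$\varphi_{i+1}g_i=\varphi_i$. Hence $\varphi_n\mid\dots\mid\varphi_1$ are the
invariant factors of $x$. Each is an even or an odd polynomial, so its order at
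$0$ has the parity of its degree. Decomposing $V$ into generalized eigenspaces
and using \cite[Theorem~6.1.3]{CM}, we get
\begin{displaymath}
2\dim\g^x=\sum_j(2j-1)\deg\varphi_j
-\epsilon\,|\{j:\deg\varphi_j\text{ is odd}\}|.
\end{displaymath}
The sequence $(\deg\varphi_j)$ arises from $\lambda$ by replacing
$(\lambda_i,\lambda_{i+1})$ with $(\lambda_i+1,\lambda_{i+1}-1)$ for each
$i\in I$. Each replacement changes the sum by $-2$. Since $\lambda_i$ and
$\lambda_{i+1}$ are single, it changes the cardinality by $-2\epsilon$. Thus
$\dim\g^x=\dim\g^e$, and $x\in K$ by Lemma~\ref{lem2}. Compatibility with the
gradings and with $\Sigma$ is visible in \eqref{eqp} and \eqref{eqF}. Claim
\eqref{prop6.2} follows.

At the origin, the derivatives of $M^{\mathrm{F}}$ with respect to $z_i$ and
$y_{j,m}$ are, respectively,
\begin{displaymath}
X_i:=t^{\lambda_{i+1}-1}(E_{i,i+1}-E_{i+1,i}),\qquad
J\diag(t^{\lambda_1-2m},\dots,t^{\lambda_j-2m},0,\dots,0).
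\end{displaymath}
They are linearly independent. By Theorem~\ref{thm3} they form a basis of the
tangent space of $K$. Since the gradings are positive, $\C[K]\to A$ is
surjective, which gives \eqref{prop6.3}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s3}

Part \eqref{thm1.1} amounts to the statement that $\mathrm{F}$ is an
isomorphism. We first reduce this to two small computations and then carry them
out. Part \eqref{thm1.2} is proved in the last two subsections.

\subsection{Reduction to at most three Jordan blocks}\label{s3.1}

Let $\fm\subset\C[K]$ be the ideal of the point $e$. By
Proposition~\ref{prop6}\eqref{prop6.3}, we may regard the vertices of $\Gamma$
as a basis of $\fm/\fm^2$.

\begin{proposition}\label{prop7}
If $uv=0$ in $\fm^2/\fm^3$ for every edge $\{u,v\}$ of $\Gamma$, then
$\mathrm{F}$ is an isomorphism.
\end{proposition}

\begin{proof}
The assumption gives a surjection $A\to\bigoplus_k\fm^k/\fm^{k+1}$. The
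relations of $A$ are quadratic, so $\mathrm{F}$ induces a map
$\bigoplus_k\fm^k/\fm^{k+1}\to A$. The composition fixes every variable. Hence
the second map is injective. As $\bigcap_k\fm^k=0$, the surjection $\C[K]\to A$
is injective too.
\end{proof}

In the rest of this subsection and in the next one, $R=\C[a,b]/(a^2,b^2)$.

\begin{lemma}\label{lem8}
Let $\{z_i,v\}$ be an edge, where $v\in\{c_{i-1},c_{i+1},z_{i+1}\}$. Suppose
that $z_iv\neq0$ in $\fm^2/\fm^3$. Then $K(R)$ contains a point
\begin{displaymath}
M=M_0+aX_i+bX'+abX''
\end{displaymath}
of the following shape.
\begin{enumerate}[(i)]
\item\label{lem8.1} If $v=c_{i\pm1}$, then
$M_0+bX'=J\diag(p_1,\dots,p_n)$ with $p_j=r_jr_{j+1}\cdots r_n$, where the
$y_{j,m}$ take values in $\C b$ and $v$ takes the value $b$. The matrix $X''$
vanishes outside the positions $(i,i+1)$ and $(i+1,i)$.
\item\label{lem8.2} If $v=z_{i+1}$, then $X'=X_{i+1}$, and $X''$ vanishes outside
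the positions $(i,i+2)$ and $(i+2,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the character by which $\Sigma$ acts on $v$. Choose a linear
functional $\phi$ on $\C[K]$ which vanishes on $\fm^3$ and on all isotypic
components other than that of $\sigma_i\sigma$, and has $\phi(z_iv)=1$. Define
functionals on $\fm/\fm^2$: let $\xi$ be the coefficient of $z_i$, and let
$\eta(w):=\phi(z_iw)$. Then $\eta$ is supported on the $\sigma$-component and
$\eta(v)=1$.

The characters $\sigma_j$ are independent. So the quadratic monomials of
character $\sigma_i\sigma$ are exactly the $z_iw$ with $w$ a variable of
character $\sigma$. It follows that
\begin{displaymath}
\phi(ww')=\xi(w)\eta(w')+\eta(w)\xi(w')\qquad\text{for all }w,w'\in\fm.
\end{displaymath}
Hence $w\mapsto a\xi(w)+b\eta(w)+ab\phi(w)$, $w\in\fm$, extends to an algebra
homomorphism $\C[K]\to R$. Let $M$ be the corresponding point. Its coefficients
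at $a$ and $b$ are the images of the tangent vectors $\xi$ and $\eta$ under
$\mathrm{F}$, so they are as stated. The coordinates in position $(k,l)$ have
character $s_ks_l$. The character $\sigma_i\sigma$ is $s_is_{i+1}$ in case
\eqref{lem8.1} and $s_is_{i+2}$ in case \eqref{lem8.2}. This gives the shape of
$X''$.
\end{proof}

\subsection{The two computations}\label{s3.2}

\begin{lemma}\label{lem9}
There is no point as in Lemma~\ref{lem8}\eqref{lem8.1}.
\end{lemma}

\begin{proof}
Such a point is block diagonal, and its block with indices $i,i+1$ is
\begin{displaymath}
M'=\begin{pmatrix}p_i&\mu\\-\epsilon\mu^*&p_{i+1}\end{pmatrix},\qquad
\mu\in at^{\lambda_{i+1}-1}+ab\,\C[t],\qquad\deg_t\mu<\lambda_{i+1}.
\end{displaymath}
Let $\alpha\in a+\C ab$ be the coefficient of $t^{\lambda_{i+1}-1}$ in $\mu$.
Since $\alpha\mu=0$, the matrix $\Phi_{M'}(tE_{22}-\alpha E_{21})$ has zero
diagonal, and its $(1,2)$-entry is $t\mu-\alpha p_{i+1}$. This entry has degree
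less than $\lambda_{i+1}$. So Lemma~\ref{lem5}\eqref{lem5.1} yields
\begin{equation}\label{eqmu}
t\mu=\alpha p_{i+1}.
\end{equation}

Suppose $v=c_{i+1}$. We claim that $p_{i+2}$ divides $\mu$. For $i+1=n$ this is
trivial, as $p_{n+1}=1$. Otherwise $\lambda_{i+2}$ is single, because $d_{i+1}$
is even, and $(p_{i+2})$ is a block of $M$. By Lemma~\ref{lem5}\eqref{lem5.2},
the module $V_{M'}/p_{i+2}V_{M'}$ is free. Reduction modulo $(a,b)$ shows that
its rank is $2\lambda_{i+2}$. It is a quotient of the free module
$(R[t]/(p_{i+2}))^2$ of the same rank. Hence $p_{i+2}$ divides all entries of
$M'$, as claimed. Cancelling the monic polynomial $p_{i+2}$ in \eqref{eqmu}, we
see that $t$ divides $\alpha r_{i+1}$. But $\alpha r_{i+1}(0)=\alpha b=ab\neq0$,
a contradiction.

Suppose $v=c_{i-1}$. Then $\lambda_{i-1}$ is single and $(p_{i-1})$ is a block
of $M$. Now $V_{M'}/p_{i-1}V_{M'}$ is free of rank $\lambda_i+\lambda_{i+1}$,
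which is the rank of $V_{M'}$. Hence $p_{i-1}$ annihilates $V_{M'}$, that is,
$p_{i-1}(M')^{-1}$ has polynomial entries. We have $\det M'=p_ip_{i+1}$. By
\eqref{eqmu}, the $(1,2)$-entry of $p_{i-1}(M')^{-1}$ is
\begin{displaymath}
-\frac{p_{i-1}\mu}{p_ip_{i+1}}=-\frac{\alpha r_{i-1}}{t}.
\end{displaymath}
This is not a polynomial, since $\alpha r_{i-1}(0)=ab\neq0$.
\end{proof}

\begin{lemma}\label{lem10}
There is no point as in Lemma~\ref{lem8}\eqref{lem8.2}.
\end{lemma}

\begin{proof}
Write $(k_1,k_2,k_3)=(\lambda_i,\lambda_{i+1},\lambda_{i+2})$. All three parts
are single. The block of $M$ with indices $i,i+1,i+2$ is
\begin{displaymath}
M'=\begin{pmatrix}
t^{k_1}&at^{k_2-1}&ab\mu\\
-at^{k_2-1}&t^{k_2}&bt^{k_3-1}\\
-\epsilon ab\mu^*&-bt^{k_3-1}&t^{k_3}
\end{pmatrix}
\end{displaymath}
for some $\mu\in\C[t]$. For $C=tE_{22}-aE_{21}+bE_{32}$ we find
\begin{displaymath}
M'C=\begin{pmatrix}
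0&at^{k_2}&0\\-at^{k_2}&t^{k_2+1}&0\\ab\,t^{k_3-1}&0&0
\end{pmatrix}.
\end{displaymath}
Therefore
$\Phi_{M'}(C)=M'C-\epsilon(M'C)^*=ab\,t^{k_3-1}(E_{31}-E_{13})$. This is a
nonzero element of $\mathcal{H}^<(R)$, contrary to
Lemma~\ref{lem5}\eqref{lem5.1}.
\end{proof}

Lemmata~\ref{lem8}--\ref{lem10} verify the assumption of
Proposition~\ref{prop7}. So $\mathrm{F}$ is an isomorphism, and
Theorem~\ref{thm1}\eqref{thm1.1} is proved.

\subsection{Characteristic polynomials as preparation}\label{s3.3}

We now identify $K$ with $\Spec A$. Call a set of vertices of $\Gamma$
{\em independent} if it contains no edge. The irreducible components of $K$ are
the coordinate subspaces $K_\Xi$, where $\Xi$ runs through the maximal
independent sets and the variables outside $\Xi$ vanish on $K_\Xi$. Let $\pi$
send an element of $\g$ to its characteristic polynomial.

\begin{lemma}\label{lem11}
The restriction of $\pi$ to $K$ is finite. If $\pi(K_\Xi)\subset\pi(K_{\Xi'})$,
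then $\Xi=\Xi'$.
\end{lemma}

\begin{proof}
Say that $y_{j,m}$ and $z_j$ have {\em level} $j$. Edges join consecutive levels
only. Let $\Xi_j$ be the part of $\Xi$ on level $j$, and put $m_j=|\Xi_j|$. By
maximality, $\Xi$ contains all isolated vertices, and it contains $c_j$ unless
it contains $z_{j-1}$ or $z_{j+1}$. In particular, if $z_j\in\Xi$, then $\Xi$
contains the whole level $j$. Thus, for fixed $j$, the possible sets $\Xi_j$ are
totally ordered by inclusion, and they differ at most in $c_j$ and $z_j$.

The set $I=\{i:z_i\in\Xi\}$ satisfies \eqref{eqI} at all points of $K_\Xi$. By
\eqref{eqblocks}, the characteristic polynomial of such a point is
$\det M^{\mathrm{F}}=\prod_j\varphi_j=\prod_jg_j^j$. By \eqref{eqg}, $g_j$ is a
fixed power of $t$ times $w_j(t^2)$. Here $w_j$ is monic of degree $m_j$, and
its other coefficients are the variables in $\Xi_j$, with $z_j^2$ in place of
$z_j$. Hence, for a suitable $\delta$,
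\begin{equation}\label{eqpi}
\pi(K_\Xi)=\Big\{t^{\delta}\prod_jw_j(t^2)^j:
w_j\text{ monic of degree }m_j\Big\}.
\end{equation}
We also see that $e$ is the only nilpotent point of $K$. As the grading is
positive, $\pi$ is finite on $K$.

Assume $\pi(K_\Xi)\subset\pi(K_{\Xi'})$ and write $m'_j=|\Xi'_j|$. Choose the
$w_j$ in \eqref{eqpi} so that all their roots are nonzero and distinct. Up to a
power of the variable, $\prod_jw_j^j$ equals some $\prod_j(w'_j)^j$ with
$\deg w'_j=m'_j$. A nonzero root of multiplicity at most $k$ cannot be a root of
$w'_j$ for $j>k$. Counting such roots with multiplicities gives
\begin{equation}\label{eqdom}
\sum_{j\leq k}jm_j\leq\sum_{j\leq k}jm'_j\qquad\text{for all }k.
\end{equation}

Suppose $\Xi\neq\Xi'$, and let $k$ be the first level on which they differ. By
\eqref{eqdom}, $\Xi_k\subsetneq\Xi'_k$. Each vertex of $\Xi'_k\setminus\Xi_k$
has a neighbour in $\Xi$, by maximality. This neighbour is not in $\Xi'$, so it
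has level $k+1$. Thus $\Xi'_{k+1}\subsetneq\Xi_{k+1}$.

If $m'_k-m_k=2$, then $\Xi'_k\setminus\Xi_k=\{c_k,z_k\}$, and the neighbour of
$c_k$ is $z_{k+1}$. In this case $k,k+1\in\Delta$, so $c_{k+1}$ is defined. Both
$z_{k+1}$ and $c_{k+1}$ lie in $\Xi$ and are adjacent to $z_k\in\Xi'$, so
$m_{k+1}-m'_{k+1}=2$. In every case, therefore,
$m_{k+1}-m'_{k+1}\geq m'_k-m_k>0$. This contradicts \eqref{eqdom} for $k+1$.
\end{proof}

\subsection{Quantization}\label{s3.4}

Put $B:=U(\g,e)^{\ab}$, with the quotient filtration. Poisson brackets are
symbols of commutators. So we have a $\Sigma$-equivariant surjection of graded
algebras
\begin{equation}\label{eqgr}
A=\C[S]^{\ab}\twoheadrightarrow\gr B.
\end{equation}
Recall that the center $Z(\g)$ of $U(\g)$ maps to the center of $U(\g,e)$. The
associated graded map is the restriction $\C[\g]^G\to\C[S]$, where degrees on
$\C[\g]^G$ are doubled. We parametrize central characters by weights through the
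Harish-Chandra isomorphism, and use the following results of Losev.

\begin{theorem}[{\cite[Theorem~1.2.3]{Lo1}, \cite[Theorem~1.2.1 and
Section~6]{Lo2}}]\label{thm12}
Let $\mathfrak{l}\subset\g$ be a Levi subalgebra and $e_0\in\mathfrak{l}$ a
nilpotent element.
\begin{enumerate}[(i)]
\item The algebra $U(\mathfrak{l},e_0)$ has a one-dimensional module.
\item If $e$ lies in the orbit induced from $(\mathfrak{l},e_0)$, then there is a
dimension preserving functor from finite dimensional
$U(\mathfrak{l},e_0)$-modules to finite dimensional $U(\g,e)$-modules. It sends
a module with central character $\kappa$ to one with central character
$\kappa+\kappa_0$, where the shift $\kappa_0$ does not depend on the module.
\end{enumerate}
\end{theorem}

The next statement is in the spirit of the comparisons of components in
\cite{Pr2,To}. The reducedness of $K$ makes it an equality of schemes.

\begin{proposition}\label{prop13}
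The map \eqref{eqgr} is an isomorphism.
\end{proposition}

\begin{proof}
Let $Y:=\Spec\gr B\subset K$. We first show that $\pi(Y)=\pi(K)$. Take $x\in K$
with Jordan decomposition $x=x_s+x_n$. Let $\mathfrak{l}$ be the centralizer of
$x_s$ and $\mathfrak{z}$ the center of $\mathfrak{l}$. The Kazhdan action
contracts $x$ to $e$, so $e$ lies in the closure of $\C^*Gx$. The nilpotent
elements of this closure lie in the closure of the orbit induced from
$(\mathfrak{l},x_n)$, and that orbit has dimension $\dim Gx$, see \cite{Bo}.
Since $\dim Ge=\dim Gx$, the element $e$ lies in the induced orbit.

Twist a one-dimensional $U(\mathfrak{l},x_n)$-module by all characters of
$\mathfrak{l}$ and apply Theorem~\ref{thm12}. We obtain one-dimensional
$B$-modules whose central characters fill an affine space
$\kappa+\mathfrak{z}^*$. So every element of
$\mathfrak{a}:=\operatorname{Ann}_{Z(\g)}B$, viewed as a polynomial function of
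the weight, vanishes on $\kappa+\mathfrak{z}^*$. Its top degree term then
vanishes on $\mathfrak{z}^*$. Thus $\gr\mathfrak{a}\subset\C[\g]^G$ vanishes at
$x_s$.

By Lemma~\ref{lem11}, $\gr B$ is finite over $\C[\g]^G$. Hence $B$ is a finitely
generated $Z(\g)$-module with a good filtration. It is a quotient of a finite
sum of copies of $Z(\g)/\mathfrak{a}$, and $Z(\g)/\mathfrak{a}$ embeds into it.
So the two modules have the same characteristic variety. In other words, the
image of $Y$ in $\Spec\C[\g]^G$ is the zero set of $\gr\mathfrak{a}$. We
conclude that $\pi(x)=\pi(x_s)\in\pi(Y)$.

Now fix a component $K_\Xi$. The irreducible set $\pi(K_\Xi)$ is covered by the
closed sets $\pi(Y\cap K_{\Xi'})$, so it lies in one of them. By
Lemma~\ref{lem11}, this forces $\Xi'=\Xi$. Since $\pi$ is finite on $K$, we get
$\dim(Y\cap K_\Xi)=\dim K_\Xi$, that is, $K_\Xi\subset Y$. So $Y$ contains all
points of the reduced scheme $K$, and $Y=K$.
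\end{proof}

It remains to lift the relations from $\gr B=A$ to $B$. Denote the terms of the
filtration by $B_k$.

\begin{lemma}\label{lem14}
The vertices $u$ of $\Gamma$ have lifts $\tilde u\in B_{\deg u}$ such that
$\tilde u\tilde v=0$ for every edge $\{u,v\}$.
\end{lemma}

\begin{proof}
Choose lifts which transform under $\Sigma$ by the same characters as the
variables. Let $i,i+1\in\Delta$. A monomial of character $\sigma_i\sigma_{i+1}$
is divisible by $z_iz_{i+1}$. So this character occurs neither in $A$ nor in
$B$, and $\tilde z_i\tilde z_{i+1}=0$.

Fix $j$ such that $c_j$ is defined, and let $i$ run through
$\Delta\cap\{j-1,j+1\}$. We correct $\tilde c_j$ by invariant terms of lower
degree. Suppose that, for some $k<\deg c_j$,
\begin{displaymath}
\tilde z_i\tilde c_j\in B_{\deg z_i+k}\qquad\text{for all such }i.
\end{displaymath}
Initially this holds with $k=\deg c_j-1$. The image of $\tilde z_i\tilde c_j$ in
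degree $\deg z_i+k$ of $A$ has character $\sigma_i$. So it equals $z_ia_i$ for
an invariant $a_i\in A$ of degree $k$.

If both values of $i$ occur, then computing the image of
$\tilde z_{j-1}\tilde z_{j+1}\tilde c_j$ in two ways gives
$z_{j-1}z_{j+1}(a_{j-1}-a_{j+1})=0$. The vertices $z_{j-1}$ and $z_{j+1}$ are
not adjacent. Hence each monomial in $a_{j-1}-a_{j+1}$ contains a neighbour of
one of them, and is annihilated by that one. Changing the $a_i$ by these
monomials, we arrange $a_{j-1}=a_{j+1}$ without changing the products $z_ia_i$.

Subtracting from $\tilde c_j$ an invariant lift of the common value of the $a_i$
lowers $k$ by one. After finitely many steps $\deg z_i+k<0$, and then
$\tilde z_i\tilde c_j=0$. The corrections for different $j$ do not affect each
other.
\end{proof}

Lemma~\ref{lem14} gives a filtered homomorphism $A\to B$ whose associated graded
map is the isomorphism \eqref{eqgr}. This proves
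Theorem~\ref{thm1}\eqref{thm1.2}.

\section{Consequences}\label{s4}

\begin{corollary}\label{cor15}
The scheme of one-dimensional $U(\g,e)$-modules is a reduced union of affine
spaces, indexed by the maximal independent sets of $\Gamma$. All of them pass
through a common point, and the intersection of any collection of them is an
affine space. In particular, $U(\g,e)^{\ab}$ is a polynomial algebra if and only
if $\Gamma$ has no edges.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm1}, this scheme is the union of the coordinate subspaces
$K_\Xi$.
\end{proof}

The last assertion recovers the criterion of \cite{PT}. The next statement is
the analogue, for finite $W$-algebras, of the description of blocks and
self-extensions in \cite{MS}.

\begin{corollary}\label{cor16}
\begin{enumerate}[(i)]
\item The category of $U(\g,e)$-modules on which $U(\g,e)$ acts by commuting
operators is equivalent to the category of vector spaces with commuting
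operators $T_u$, indexed by the vertices of $\Gamma$, such that $T_uT_v=0$ for
every edge $\{u,v\}$.
\item Let $L$ be the one-dimensional module attached to a point $x\in\Spec A$.
Then $\dim\operatorname{Ext}^1_{U(\g,e)}(L,L)$ is the number of vertices $u$
such that $v(x)=0$ for all neighbours $v$ of $u$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim restates Theorem~\ref{thm1}\eqref{thm1.2}. The square of the
annihilator of $L$ contains all commutators, so the space in the second claim is
the tangent space of $\Spec A$ at $x$. It is cut out by the linear forms
$u(x)\,dv+v(x)\,du$, one for each edge. In each of them at most one coefficient
is nonzero.
\end{proof}

Let $\g^{(k)}$ be the locally closed subscheme of $\g$ on which the cokernel of
$\ad x$ is locally free of rank $\dim\g-k$. Its points are the elements with
$k$-dimensional orbits, and its irreducible components are {\em sheets}.

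\begin{corollary}\label{cor17}
Each scheme $\g^{(k)}$ is reduced. The scheme-theoretic intersection of any
nonempty collection of its sheets is smooth.
\end{corollary}

\begin{proof}
Let $x\in\g^{(k)}$. By \cite{BK}, the closure of $\C^*Gx$ contains a nilpotent
element $e$ with $\dim Ge=k$. The action map $G\times S\to\g$ is smooth, and its
open image is stable under $G$ and under dilations. So the image contains $x$.
By Lemma~\ref{lem2}, the preimage of $\g^{(k)}$ is $G\times K$, which is reduced
by Theorem~\ref{thm1}\eqref{thm1.1}. Hence $\g^{(k)}$ is reduced at $x$.

The preimage of a sheet is a union of components $G\times K_\Xi$, each of which
dominates the sheet. All of these have the same image under $\pi$, so there is
at most one of them by Lemma~\ref{lem11}. Thus the preimage of an intersection
of sheets is either empty or the product of $G$ with a coordinate subspace.
\end{proof}

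For a collection consisting of one sheet, this recovers Im Hof's theorem
\cite{IH} that the sheets of orthogonal and symplectic Lie algebras are smooth.

\end{document}
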